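\documentclass[a4paper]{jpconf}
\usepackage{amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\begin{document}
\title{Global emergence of Yang-Mills theory from the Non-Abelian Nambu model without imposing the Gauss laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang-Mills theory has been recovered from the Non-Abelian Nambu model (NANM) by imposing the Gauss laws on the initial data. We prove that on a set of potentials defined by strict inequalities, and under a weak bound on growth at spatial infinity, the Gauss laws already follow from the NANM equations. Conversely, every smooth Yang-Mills field on Minkowski space has a globally smooth gauge copy which lies in this set and obeys the Nambu constraint. Both results hold for time-like, space-like and light-like constraints, and for every compact group with at least two generators. With five or more generators the set can be chosen Poincar\'e invariant, and no initial or boundary condition is needed. For $U(1)$ the converse is false.
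\end{abstract}

Nambu proposed that the photon is a Goldstone boson of spontaneously broken Lorentz symmetry, described by the Maxwell Lagrangian with a potential of fixed length \cite{Nambu}. The same constraint had been used by Dirac \cite{Dirac}, and the proposal was later extended to Yang-Mills (YM) fields \cite{CK,CFJN}. Since the constraint enters the action, one field equation is lost. The usual remedy is to restrict the initial data \cite{Bluhm,Chk}. For the Non-Abelian Nambu model (NANM), Escobar and Urrutia recovered the YM Hamiltonian and canonical algebra by requiring the Gauss laws at one instant \cite{EU15,EU16}. They then treated general gauge theories and constraints, assuming initial Gauss laws and current conservation at all times \cite{EU17}.

Two questions remain after these works. First, the Gauss laws are equalities, so the emergence of YM theory appears to need exactly tuned data. Second, an equivalence requires every YM solution to occur in the NANM, up to a gauge transformation. In the Abelian case this transformation solves a Hamilton-Jacobi equation \cite{Nambu,Dirac,CFJN}. That guarantees only local existence, because caustics may form, as is known for Maxwell-like aether theories \cite{JM}. We know of no earlier global existence theorem for the non-Abelian constraint.

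Here we settle both questions for the classical theory with a compact group of dimension $N$. We show that: i) the initial Gauss laws can be replaced by strict inequalities and a growth bound, ii) for $N\geq5$ a pointwise, Lorentz invariant, open condition suffices by itself, iii) for $N\geq2$ every smooth potential can be transformed, on all of spacetime, into one that satisfies the constraint together with these conditions, and iv) for $N=1$ the constraint cannot always be reached. The main work is in iii). It combines the spirals of Nash \cite{Nash54} with the familiar fact that damping prevents small solutions from developing shocks \cite{Nishida}. Two analytic steps are carried out in the appendices.

\section{The Non-Abelian Nambu model}

Let $G$ be a compact matrix Lie group of dimension $N$, and let $\langle\cdot,\cdot\rangle$ be a positive invariant inner product on its Lie algebra $\mathfrak g$. The metric is $\eta=\mathrm{diag}(1,-1,-1,-1)$, and $x=(t,\mathbf x)$. All fields and gauge transformations $A_\mu\to g^{-1}A_\mu g+g^{-1}\partial_\mu g$ are $C^\infty$ on $\RR^4$. We write $|\mathbf A|^2=\sum_{j=1}^3|A_j|^2$ and $c=n^2M^2$, with $n^2=\pm1,0$. The NANM is given by
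\begin{equation}
\mathcal L=-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\mathcal L_{\rm m}-\frac\lambda2\left(\langle A_\mu,A^\mu\rangle-c\right),
\label{L}
\end{equation}
where $\mathcal L_{\rm m}$ is any gauge invariant matter Lagrangian, possibly zero, with current $J^\nu$. Besides the matter equations we have
\begin{equation}
\mathcal E^\nu\equiv D_\mu F^{\mu\nu}-J^\nu=\lambda A^\nu ,
\label{EOM}
\end{equation}
\begin{equation}
\langle A_\mu,A^\mu\rangle=c .
\label{C}
\end{equation}
Where $A\neq0$, the same equations result from solving (\ref{C}) for one component and substituting it in the action. We keep all the remaining $4N-1$ components, as in section II of Ref.~\cite{EU15}. The parametrization of Ref.~\cite{EU16} makes $A_0$ and $A_3$ parallel in $\mathfrak g$, a further restriction which we do not adopt.

The matter equations give $D_\nu J^\nu=0$. An external current is also allowed, if it obeys this equation and is transformed covariantly. Its conservation must then be assumed, as in Ref.~\cite{EU17}. Indeed, a constant solution of (\ref{C}) along one generator solves (\ref{EOM}) with $J^\nu=-\lambda A^\nu$ for any function $\lambda$, even one that vanishes near the initial time.

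We now apply $D_\nu$ to (\ref{EOM}). Since $D_\nu D_\mu F^{\mu\nu}=0$ and $[A_\nu,A^\nu]=0$, we obtain the known conservation law of the current $\lambda A^\mu$,
\begin{equation}
A^\mu\partial_\mu\lambda+\lambda\,\partial_\mu A^\mu=0 .
\label{ID}
\end{equation}
These are $N$ equations for the single function $\lambda$, and we shall exploit this overdetermination.

Where $A_0\neq0$, let $W$ be the component of $\partial_\mu A^\mu$ orthogonal to $A_0$ in $\mathfrak g$. Fix any length $\ell>0$. We call a potential \emph{twisted} if at every point
\begin{equation}
|\mathbf A|<2|A_0| ,
\label{T1}
\end{equation}
\begin{equation}
|\mathbf A|<\ell\,|W| .
\label{T2}
\end{equation}
In the time-like case (\ref{T1}) is a consequence of (\ref{C}). By analogy with free maps \cite{Nash56,Gromov}, we call a potential \emph{free} if at every point
\begin{equation}
A_0,\ A_1,\ A_2,\ A_3,\ \partial_\mu A^\mu\quad\mbox{are linearly independent in }\mathfrak g .
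\label{FREE}
\end{equation}
This requires $N\geq5$ and is Poincar\'e invariant. Both properties are open conditions on $A$ and its first derivatives. Our results, valid for every real $c$ and every $\ell>0$, are the following.

\medskip\noindent
(I) \emph{Let a solution of the NANM satisfy (\ref{T1}) everywhere. Suppose that at one time $t_0$ it satisfies (\ref{T2}) and}
\begin{equation}
\sup_{\mathbf x}\ e^{-\gamma|\mathbf x|}\,|\lambda(t_0,\mathbf x)|<\infty\qquad\mbox{for some }0\leq\gamma<1/\ell .
\label{GR}
\end{equation}
\emph{Then it solves all the YM equations $\mathcal E^\nu=0$ on $\RR^4$.}

\smallskip\noindent
(II) \emph{Every free solution of the NANM solves all the YM equations.}

\smallskip\noindent
(III) \emph{If $N\geq2$, every smooth potential on $\RR^4$ is gauge equivalent to a twisted potential satisfying (\ref{C}). If $N\geq5$, this potential can be chosen to be free as well.}

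\smallskip\noindent
(IV) \emph{If $G=U(1)$, a nonzero uniform magnetic field has no smooth potential on $\RR^4$ satisfying (\ref{C}).}
\medskip

No field equation, smallness or decay is assumed in (III), which is proved in section 2. Statement (IV) is proved in section 3.

Statement (II) is immediate: (\ref{ID}) is a linear relation among the five vectors (\ref{FREE}), so its coefficient $\lambda$ vanishes. The recovery of lost equations from Noether identities is known for complete gauge fixings \cite{MST}. This algebraic form of it is dual to the inversion of underdetermined operators used by Nash and Gromov \cite{Nash56,Gromov}.

To prove (I), take the inner product of (\ref{ID}) with $W/|W|^2$ at $t=t_0$. The time derivative drops out, leaving
\begin{equation}
Y^j\partial_j\lambda=-\lambda,\qquad Y^j=\frac{\langle W,A^j\rangle}{|W|^2},\qquad |\mathbf Y|\leq\frac{|\mathbf A|}{|W|}<\ell .
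\end{equation}
Since $\mathbf Y$ is bounded, the integral curve $\mathbf x(\tau)$ of $-\mathbf Y$ from any point $\mathbf x_0$ exists for all $\tau\geq0$, and $|\mathbf x(\tau)|\leq|\mathbf x_0|+\ell\tau$. Along it $\lambda$ is multiplied by $e^\tau$. Hence (\ref{GR}) gives
\begin{equation}
|\lambda(t_0,\mathbf x_0)|=e^{-\tau}|\lambda(t_0,\mathbf x(\tau))|\leq\mathrm{const}\cdot e^{\gamma|\mathbf x_0|}\,e^{-(1-\gamma\ell)\tau}\longrightarrow0 ,
\end{equation}
so $\lambda=0$ at $t_0$. Next, the inner product of (\ref{ID}) with $A_0/|A_0|^2$ is
\begin{equation}
\partial_t\lambda+V^j\partial_j\lambda=-\frac{\langle A_0,\partial_\mu A^\mu\rangle}{|A_0|^2}\,\lambda,\qquad V^j=\frac{\langle A_0,A^j\rangle}{|A_0|^2}.
\label{TR}
\end{equation}
By (\ref{T1}) we have $|\mathbf V|<2$, so every point is joined to the slice $t=t_0$ by a curve with $\dot{\mathbf x}=\mathbf V$. On this curve (\ref{TR}) is a linear homogeneous ordinary differential equation with zero initial value. Thus $\lambda\equiv0$, which proves (I).

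The Gauss functions are $\Omega=\mathcal E^0=\lambda A_0$, so the last step also shows that initial Gauss laws propagate whenever (\ref{T1}) holds. It replaces the iteration over infinitesimal time steps in Ref.~\cite{EU16} by a uniqueness argument.

Some restriction on the potential is unavoidable. For a unit generator $T$ and $\kappa\neq0$, the field
\begin{equation}
A_0=\frac M2\left(e^{\kappa x^1}+n^2e^{-\kappa x^1}\right)T,\qquad A_3=\frac M2\left(e^{\kappa x^1}-n^2e^{-\kappa x^1}\right)T,\qquad A_1=A_2=0,
\end{equation}
has $\partial_\mu A^\mu=0$ and solves the source-free NANM with $\lambda=-\kappa^2$. On the other hand, for orthonormal $e_1,e_2\in\mathfrak g$ and any $\omega\neq0$, the rotating vacuum
\begin{equation}
A_0=M(e_1\cos\omega t+e_2\sin\omega t),\qquad\mathbf A=0,
\label{VAC}
\end{equation}
has $F_{\mu\nu}=0$ and is twisted, with $|W|=M|\omega|$. Consider a solution of the time-like NANM which at one instant has bounded $\Omega$ and is uniformly close to (\ref{VAC}), together with its first derivatives. By (I) it is a YM solution, so no tuning is involved.

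There is no conflict with the $3N$ degrees of freedom counted in Refs.~\cite{EU15,EU17}. The secondary constraints used there, Eq.~(38) of \cite{EU15} and Eq.~(40) of \cite{EU17}, are obtained by dividing by a Gauss function. That count therefore describes the region $\lambda\neq0$.

\section{The global nonlinear gauge}

We prove (III) by two successive gauge transformations. The first makes the spatial components dominate. The second adds a rapidly rotating time component of exactly the required length. Units are fixed so that all quantities are pure numbers. The constants in $C$ and $O(\cdot)$ depend only on $G$, its inner product and the map $h$ fixed below. In particular they do not depend on $x$, $A$, $c$, $\ell$ or the parameter $\epsilon>0$, which is taken small in terms of these constants.

Since $A$ may grow arbitrarily fast, we need phases of variable frequency. Given a direction $\sigma$ and a continuous function $K\geq1$ on $\RR^4$, Appendix A provides a smooth function $\phi$, vanishing at $x^\sigma=0$, such that
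\begin{equation}
k\equiv\partial_\sigma\phi\geq K,\qquad|\partial_\mu\phi|\leq\epsilon k\quad(\mu\neq\sigma),\qquad|\partial^\alpha\phi|\leq\epsilon k^{|\alpha|}\quad(2\leq|\alpha|\leq4).
\label{STEEP}
\end{equation}
We call $\phi$ a phase in the direction $\sigma$, with frequency $k$.

For the first transformation put $m=3$ if $N\geq5$ and $m=1$ otherwise. Fix a periodic immersion $h:\RR^m\to G$. One is obtained by embedding the $m$-torus in a small ball of $\RR^{m+1}\subset\mathfrak g$ and exponentiating. The vectors $T_j=h^{-1}\partial_jh$ are independent. Let $T^j$ be the dual basis of their span; both sets are bounded, by periodicity. If $m=3$, the orthogonal complement of the $T_j$ is a bundle of rank $N-3\geq2$ over $\RR^3$. It is trivial, and we choose smooth orthonormal sections $e_1,e_2$ of it. If $m=1$, we take any constant orthonormal pair $e_1,e_2$.

For $j=1,\dots,m$, let $\psi^j$ be a phase in the direction $j$ with frequency $k_j\geq(1+|c|^{1/2}+\sum_\mu|A_\mu|)/\epsilon$. From now on $T_j$, $T^j$ and $e_a$ are evaluated at $\psi(x)$. The transformation $g=h(\psi)$ gives
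\begin{equation}
B_\mu=g^{-1}A_\mu g+\sum_jT_j\,\partial_\mu\psi^j,\qquad\langle T^j,B_\mu\rangle=k_j\left(\delta^j_\mu+O(\epsilon)\right).
\label{B}
\end{equation}
With $\bar k=\max_jk_j$ we have $|\mathbf B|\geq\bar k/C$, $|B_0|\leq C\epsilon\bar k$ and $1+|c|^{1/2}\leq\epsilon\bar k$. Therefore
\begin{equation}
R\equiv\sqrt{c+|\mathbf B|^2}\geq1,\qquad|\mathbf B|\leq\frac32R,\qquad|B_0|\leq C\epsilon R .
\label{R}
\end{equation}
For $m=3$ we also have $\langle e_a,B_\mu\rangle=O(\epsilon R)$.

For the second transformation, let $\Lambda(x)\geq1$ be the sum of the norms of $R,B_\mu,e_1,e_2$ and of their derivatives up to third order. Let $\phi$ be a phase in the time direction with frequency
\begin{equation}
k\geq\Lambda^4/\epsilon+4/\ell .
\label{K}
\end{equation}
For complex $z$ write $\iota(z)=(\mathrm{Re}\,z)\,e_1+(\mathrm{Im}\,z)\,e_2$. We transform $B$ by $e^u$, where
\begin{equation}
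u=\frac Rk\,\iota(U),\qquad U(\phi,s)=e^{\ii\phi}\left[-\ii+(1-\ii\chi)s\right],\qquad\chi=\tanh\phi ,
\label{U}
\end{equation}
and $s(x)$ is an unknown real function. For $s=0$ this is a Nash spiral, which solves (\ref{C}) approximately. The factor $1-\ii\chi$ is chosen so that the equation for $s$ will be damped towards both the future and the past.

Set $p_\mu=\partial_\mu s/k$. The new potential is
\begin{equation}
A'_\mu=B_\mu+R\,\iota(v_\mu)+\rho_\mu,\qquad v_\mu=\frac{\partial_\mu\phi}{k}\,U_\phi+p_\mu U_s-\frac{\partial_\mu k}{k^2}\,U ,
\label{AP}
\end{equation}
with the remainder
\begin{equation}
\rho_\mu=\frac1k\,[\partial_\mu(R\iota)](U)+\left(e^{-u}B_\mu e^u-B_\mu\right)+\left(e^{-u}\partial_\mu e^u-\partial_\mu u\right).
\label{RHO}
\end{equation}
We regard these expressions as functions of independent variables $(x,s,p)$, with $|s|,|p_\mu|\leq1$. The \emph{scaled derivatives} of such a function $f$ are $k^{-|\alpha|}\partial_x^\alpha\partial_{(s,p)}^\beta f$ with $0\leq|\alpha|+|\beta|\leq2$, and $\|f\|$ is the supremum of their moduli.

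By (\ref{STEEP}), $\|\partial_j\phi/k\|$ and $\|\partial_\mu k/k^2\|$ are $O(\epsilon)$, while $\|U\|$, $\|U_\phi\|$ and $\|U_s\|$ are $O(1)$. The scaled derivatives of $u$ and of the first term in (\ref{RHO}) are $O(\Lambda^2/k)$. Those of $B_\mu$ and $\partial_\mu u$ are $O(\Lambda^2)$. The last two terms in (\ref{RHO}) are linear in $B_\mu$ and $\partial_\mu u$, with coefficients that are smooth in $u$ and vanish at $u=0$. Hence the scaled derivatives of $\rho_\mu$ are $O(\Lambda^4/k)$. Using (\ref{K}) and $d\chi/d\phi=1-\chi^2$, we find
\begin{equation}
\|\rho_\mu\|+\|v_\mu-\bar v_\mu\|\leq C\epsilon ,
\label{ERR}
\end{equation}
where
\begin{equation}
\bar v_0=e^{\ii\phi}\left[1+(\chi+\ii\chi^2)s+(1-\ii\chi)p_0\right],\qquad\bar v_j=e^{\ii\phi}(1-\ii\chi)\,p_j .
\label{VB}
\end{equation}

The constraint reads $\Phi=0$, with $\Phi(x,s,p)=(\langle A'_\mu,A'^\mu\rangle-c)/(2R^2)$. The functions $1/R$, $B_\mu/R$ and $e_a$ are bounded, and their scaled derivatives of positive order are $O(\epsilon)$ by (\ref{K}). So (\ref{R}) and (\ref{ERR}) give $\|\Phi-\bar\Phi\|\leq C\epsilon$, where
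\begin{equation}
\bar\Phi=\frac12\left|1+(\chi+\ii\chi^2)s+(1-\ii\chi)p_0\right|^2-\frac12-\frac{1+\chi^2}2\,|\mathbf p|^2-\mathbf w\cdot\mathbf p
\end{equation}
and $w_j=\langle B_j/R,\iota(e^{\ii\phi}(1-\ii\chi))\rangle$. We have $\|\bar\Phi\|\leq C$, and every scaled derivative of $\bar\Phi$ that involves $\partial/\partial x^j$ is $O(\epsilon)$. At $s=p=0$, identically in $x$,
\begin{equation}
\bar\Phi=0,\qquad\bar\Phi_{p_0}=1,\qquad\bar\Phi_s=\chi .
\label{ORIG}
\end{equation}
It follows that there are $r_1>r_0>0$, independent of $x$ and of small $\epsilon$, with two properties. First, $\Phi_{p_0}\geq1/2$ for $|s|,|p_\mu|\leq r_1$. Second, $\Phi$ has opposite signs at $p_0=\pm r_1$ when $|s|,|\mathbf p|\leq r_0$. In this range $\Phi=0$ has a unique root $p_0=H(x,s,\mathbf p)$ in $(-r_1,r_1)$, and $H$ is smooth. Implicit differentiation and (\ref{ORIG}) show that:
\begin{itemize}
\item[(a)] the scaled derivatives of $H$ are $O(1)$, and those that involve $\partial/\partial x^j$ are $O(\epsilon)$;
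\item[(b)] at $s=\mathbf p=0$ we have $H=O(\epsilon)$, $k^{-1}H_t=O(\epsilon)$ and $H_s=-\tanh\phi+O(\epsilon)$.
\end{itemize}
We are left with the scalar Cauchy problem
\begin{equation}
\partial_ts=k\,H(x,s,\nabla s/k),\qquad s(0,\mathbf x)=0 .
\label{HJ}
\end{equation}
The Abelian Hamilton-Jacobi equation does not contain the undifferentiated unknown. Equation (\ref{HJ}) does, and the sign of $H_s$ in (b) prevents caustics. In Appendix B we prove that (\ref{HJ}) has a smooth solution on all of $\RR^4$, with
\begin{equation}
s=O(\epsilon),\qquad p_\mu=O(\epsilon),\qquad k^{-1}\partial_\mu p_\nu=O(\epsilon).
\label{SOL}
\end{equation}
For this solution $A'$ satisfies (\ref{C}) exactly.

It remains to verify the open conditions. By (\ref{SOL}), when the solution is inserted in a function with $\|f\|\leq C\epsilon$, both the result and $k^{-1}$ times its gradient are $O(\epsilon)$. We apply this to (\ref{ERR}) and differentiate (\ref{VB}) explicitly. Since $k^{-1}\partial_\nu B_\mu$ and $k^{-1}\partial_\nu(R\iota)$ are $O(\epsilon)$, we get
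\begin{eqnarray}
A'_\mu&=&B_\mu+R\,\iota\left(\delta^0_\mu\,e^{\ii\phi}+O(\epsilon)\right)+O(\epsilon),\label{F1}\\
k^{-1}\partial_\mu A'^\mu&=&R\,\iota\left(\ii e^{\ii\phi}+O(\epsilon)\right)+O(\epsilon).\label{F2}
\end{eqnarray}
The vectors $\iota(e^{\ii\phi})$ and $\iota(\ii e^{\ii\phi})$ are orthonormal. With (\ref{R}) this yields
\begin{equation}
|A'_0|=R\,(1+O(\epsilon)),\qquad|\mathbf A'|\leq R\left(\frac32+O(\epsilon)\right),\qquad|W'|=kR\,(1+O(\epsilon)).
\end{equation}
As $k\ell\geq4$, the potential $A'$ is twisted.

Finally let $N\geq5$, so that the $T^j$ are orthogonal to the range of $\iota$. Consider the two lists of five vectors
\[
\left(A'_0,\ A'_1,\ A'_2,\ A'_3,\ \frac{\partial_\mu A'^\mu}{k}\right),\qquad
\left(\frac{\iota(e^{\ii\phi})}R,\ \frac{T^1}{k_1},\ \frac{T^2}{k_2},\ \frac{T^3}{k_3},\ \frac{\iota(\ii e^{\ii\phi})}R\right).
\]
By (\ref{B}), (\ref{F1}), (\ref{F2}) and $\langle e_a,B_\mu\rangle=O(\epsilon R)$, the matrix of inner products between the two lists is the identity plus $O(\epsilon)$. It is invertible, so $A'$ is free. This completes the proof of (III).

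The construction simplifies in the time-like case, in units with $M=1$, when the given potential $B$ is in the temporal gauge and is bounded along with its derivatives up to third order. Then (\ref{R}) holds from the start, and we may take constant $e_a$ and $\phi=kt$ with a large constant $k$. The twisted copy has $A'_0=R\,\iota(e^{\ii kt})+O(\epsilon R)$ and $A'_j=B_j+O(\epsilon R)$. Weak fields of this kind are thus represented by fluctuations of small amplitude about the vacuum (\ref{VAC}), with $\omega=k$.

\section{The Abelian Nambu model}

The rotation in (\ref{U}) needs two generators. We now prove (IV), which shows that this restriction cannot be removed. Let $G=U(1)$, and let $F_{12}=-F_{21}=b>0$ be constant, with the other components zero. This field solves the source-free Maxwell equations. Suppose that it has a smooth potential on $\RR^4$ with $A_\mu A^\mu=c$.

Differentiating the constraint gives $A^\mu\partial_\mu A^\nu=(\mathsf FA)^\nu$, where $\mathsf F^\nu{}_\mu=F_\mu{}^\nu$. The flow of the vector field $A^\mu$ is therefore
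\begin{equation}
\varphi_\tau(x)=x+I(\tau)A(x),\qquad I(\tau)=\int_0^\tau e^{\tau'\mathsf F}\,d\tau' .
\end{equation}
It exists for all $\tau$, so each $\varphi_\tau$ is a diffeomorphism. Fix a point and let $\Sigma$ be the symmetric part of $\partial_\mu A_\nu$ there. Then $d\varphi_\tau=1+I(\tau)(\eta^{-1}\Sigma+\mathsf F/2)$.

The matrix $\mathsf F$ vanishes on the $(0,3)$ plane, and $\mathsf F^2=-b^2$ on the $(1,2)$ plane. Hence for $0<\tau<2\pi/b$ the matrix $I(\tau)$ is invertible, and
\begin{equation}
\eta\,I(\tau)^{-1}d\varphi_\tau=\Sigma+\mathrm{diag}\left(\frac1\tau,\ -\frac b2\cot\frac{b\tau}2,\ -\frac b2\cot\frac{b\tau}2,\ -\frac1\tau\right).
\end{equation}
This symmetric matrix is invertible on the whole interval, so its number of positive eigenvalues is constant. As $\tau\to0$, its product with $\tau$ tends to $\eta$, so that number is one. As $\tau\to2\pi/b$, the matrix becomes positive definite on the $(1,2)$ plane, so the number is at least two. This contradiction proves (IV).

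\section{Summary}

For $N\geq2$, let $\mathcal S$ be the set of twisted NANM solutions that obey (\ref{GR}) at some time. For $N\geq5$, which includes $SU(3)$ and the Standard Model group, $\mathcal S$ may instead be the set of all free NANM solutions. By (I) and (II), every element of $\mathcal S$ is a YM solution. By (III), every YM solution has a gauge copy in $\mathcal S$, with $\lambda=0$. Identifying gauge equivalent fields on both sides, we obtain a bijection
\begin{equation}
\mathcal S/\mbox{gauge}\ \longleftrightarrow\ \{\mbox{smooth YM solutions on }\RR^4\}/\mbox{gauge},
\end{equation}
for each of the cases $n^2=\pm1,0$. The whole classical YM theory is thus contained in a sector of the NANM selected by open conditions. There the Gauss laws are consequences of the field equations, and gauge invariant observables carry no trace of the constraint. By (IV), the Abelian Nambu model does not contain all of Maxwell theory in this sense.

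These statements are classical, and the gauge transformations are not required to tend to the identity at infinity. The sector $\mathcal S$ does not contain the constant vacuum used in perturbation theory, for which $\partial_\mu A^\mu=0$. In the time-like twisted sector its place is taken by the gauge equivalent vacuum (\ref{VAC}), whose direction in the Lie algebra rotates.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix A: Phases of variable frequency}

We construct $\phi$ satisfying (\ref{STEEP}), for $0<\epsilon<1$. Given $0<\delta<1$, choose a smooth, even, positive function $a$ on $\RR$ with
\begin{equation}
a,\ |a'|,\ |a''|,\ |a'''|\leq\delta,\qquad f(z)\equiv\frac1{a(z)}\geq\max_{|x|\leq|z|/\epsilon}K(x),
\end{equation}
where $|x|$ is the Euclidean norm. For example, take $a(z)=\sum_{l\in\mathbb Z}a_{|l|}\beta(z-l)$, where $\beta$ is a smooth even function, positive on $(-1,1)$ and zero elsewhere, and the $a_l>0$ are small enough. Then $f\geq1$, $f\leq\delta f^2$ and $|f^{(l)}|\leq C\delta f^{l+1}$ for $l=1,2,3$.

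Let $y$ denote the three coordinates other than $x^\sigma$, and put
\begin{equation}
\zeta=\epsilon\sqrt{1+|y|^2},\qquad z_\pm=x^\sigma\pm\zeta,\qquad\phi=\int_0^{z_+}f\,dz+\int_0^{z_-}f\,dz .
\end{equation}
Since $f$ is even, $\phi$ vanishes at $x^\sigma=0$. Since $|x^\sigma|+\zeta\geq\epsilon|x|$, we also have
\begin{equation}
k=f(z_+)+f(z_-)\geq f(|x^\sigma|+\zeta)\geq K(x).
\end{equation}
For $\mu\neq\sigma$, $\partial_\mu\phi=(f(z_+)-f(z_-))\,\partial_\mu\zeta$ is at most $\epsilon k$ in modulus. The derivatives of $z_\pm$ of orders one to four are bounded by an absolute constant. So for $2\leq|\alpha|\leq4$ the chain rule gives
\begin{equation}
|\partial^\alpha\phi|\leq C\sum_\pm\sum_{l=0}^{|\alpha|-1}|f^{(l)}(z_\pm)|\leq C'\delta\,k^{|\alpha|}.
\end{equation}
Taking $\delta\leq\epsilon/C'$ completes the construction.

\setcounter{section}{2}
\setcounter{equation}{0}
\section*{Appendix B: The damped Hamilton-Jacobi equation}

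We solve (\ref{HJ}) by the method of characteristics \cite{Evans}, using only (\ref{STEEP}) and the properties (a) and (b). Put $\mathcal H(x,s,\mathbf q)=kH(x,s,\mathbf q/k)$. The characteristic equations are
\begin{equation}
\dot x^j=-\mathcal H_{q_j},\qquad\dot s=\mathcal H-q_j\mathcal H_{q_j},\qquad\dot q_j=\mathcal H_{x^j}+\mathcal H_sq_j ,
\label{CH}
\end{equation}
with $\mathbf x=\mathbf y$, $s=0$ and $\mathbf q=0$ at $t=0$. Fix one characteristic and let $X=\partial\mathbf x/\partial\mathbf y$. As long as $X$ is invertible, the neighbouring characteristics define a smooth local solution with $\nabla s=\mathbf q$. Let $S$ be its spatial Hessian. Differentiating (\ref{HJ}) twice, and the first equation of (\ref{CH}) once, we get
\begin{equation}
\dot S=\mathcal H_sS+\Gamma+LS+SL^T+S\mathcal H_{qq}S,\qquad\dot X=-(L^T+\mathcal H_{qq}S)X ,
\label{RIC}
\end{equation}
with $S=0$ and $X=1$ at $t=0$. Here
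\begin{equation}
L_{jl}=\mathcal H_{x^jq_l}+q_j\mathcal H_{sq_l},\qquad\Gamma_{jl}=\mathcal H_{x^jx^l}+q_j\mathcal H_{sx^l}+q_l\mathcal H_{sx^j}+q_jq_l\mathcal H_{ss}.
\end{equation}

Set $Z=(s,\ \mathbf q/k,\ S/k^2)$. By (\ref{STEEP}), the first and second derivatives of $k$ are $O(\epsilon k^2)$ and $O(\epsilon k^3)$. Thus, for $|Z|\leq r_0$, property (a) gives
\begin{eqnarray}
&&\mathcal H_q=O(1),\qquad\mathcal H_{qq}=O(1/k),\qquad\mathcal H_{x^j}=O(\epsilon k^2),\nonumber\\
&&L=k\,O(\epsilon+|Z|),\qquad\Gamma=k^3\,O(\epsilon+|Z|^2).
\end{eqnarray}
Taylor's formula at $s=\mathbf p=0$, together with (b), gives
\begin{equation}
\mathcal H_s=k\left(-\chi+O(\epsilon+|Z|)\right),\qquad\mathcal H-q_j\mathcal H_{q_j}=k\left(-\chi s+O(\epsilon+|Z|^2)\right).
\end{equation}
Since $\dot{\mathbf x}=O(1)$, along the characteristic we have $\dot\phi=k(1+O(\epsilon))>0$ and $\dot k=O(\epsilon k^2)$. We may therefore use $\phi$, which vanishes at $t=0$, as the parameter. Equations (\ref{CH}) and (\ref{RIC}) then combine into
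\begin{equation}
\left|\frac{dZ}{d\phi}+(\tanh\phi)\,Z\right|\leq C_1\left(\epsilon+|Z|^2\right),\qquad Z(0)=0 .
\end{equation}
We multiply by $\cosh\phi$ and integrate. For either sign of $\phi$ the result is
\begin{equation}
|Z(\phi)|\leq C_1|\tanh\phi|\left(\epsilon+\sup|Z|^2\right),
\label{BOOT}
\end{equation}
where the supremum is taken between $0$ and $\phi$. Choose $\epsilon$ so that $4C_1^2\epsilon<1$ and $2C_1\epsilon<r_0$. At a first point where $|Z|=2C_1\epsilon$, (\ref{BOOT}) would give $|Z|<2C_1\epsilon$. Hence $|Z|<2C_1\epsilon$ as long as the characteristic exists and $X$ is invertible.

On a bounded time interval $\mathbf x$ stays in a compact set, on which $k$ is bounded. So $s$, $\mathbf q$ and $S$ stay bounded, and $(s,\mathbf q/k)$ stays away from the boundary of the domain of $H$. The linear equation for $X$ then has bounded coefficients, which keeps $\det X$ away from zero. Every characteristic therefore exists for all $t\in\RR$, with $X$ invertible.

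For each $t$, the map $\mathbf y\mapsto\mathbf x(t,\mathbf y)$ is a local diffeomorphism of $\RR^3$. It is proper, because $|\mathbf x-\mathbf y|\leq C|t|$. It is thus a covering map, and hence a diffeomorphism. The characteristics consequently define a $C^\infty$ solution of (\ref{HJ}) on all of $\RR^4$.

It remains to check (\ref{SOL}). The bound on $Z$ shows that $s$, $\mathbf p$ and $k^{-1}\partial_jp_l$ are $O(\epsilon)$. By (a) and (b), $p_0=H$ and $k^{-1}H_{x^\mu}$ are then $O(\epsilon)$ on the solution. We use the identities
\begin{equation}
\frac{\partial_\mu p_0}k=\frac{H_{x^\mu}}k+H_sp_\mu+H_{p_l}\frac{\partial_\mu p_l}k,\qquad
\frac{\partial_0p_j}k=\frac{\partial_jp_0}k+\frac{p_0\,\partial_jk-p_j\,\partial_0k}{k^2}.
\end{equation}
The first, with $\mu=j$, gives $k^{-1}\partial_jp_0=O(\epsilon)$. The second then gives $k^{-1}\partial_0p_j=O(\epsilon)$. Finally the first, with $\mu=0$, gives $k^{-1}\partial_0p_0=O(\epsilon)$. This proves (\ref{SOL}).

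\end{document}
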